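\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\ve}{\mathbf{v}}
\newcommand{\ue}{\mathbf{u}}
\newcommand{\we}{\mathbf{w}}
\newcommand{\fe}{\mathbf{f}}
\newcommand{\Se}{\mathbf{S}}
\newcommand{\De}{\mathbf{D}}
\newcommand{\Ge}{\mathbf{G}}
\newcommand{\He}{\mathbf{H}}
\newcommand{\Ke}{\mathbf{K}}
\newcommand{\Me}{\mathbf{M}}
\newcommand{\vp}{\boldsymbol{\varphi}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\dth}{\partial_t^h}
\newcommand{\dx}{\,dx}
\newcommand{\dxt}{\,d(x,t)}

\title{Weak Solutions for a Diffuse Interface Model of Power-Law Fluids by
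Projection of the Vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abels, Diening, and Terasawa showed that the Navier--Stokes/Cahn--Hilliard
system with a singular free energy and a stress of power-law type has global
weak solutions for every exponent $q>\frac{2d}{d+2}$. We give a short proof of
this theorem that does not use the parabolic Lipschitz truncation. The test
function that identifies the stress is obtained, at each fixed time, by
projecting the vorticity in $H^{-1}$ onto a ball of $L^\infty$. Such a
projection is the gradient of a convex function, so the term with the time
derivative has a sign and need not be estimated. The solution is the limit of
a single time-discrete scheme.
\end{abstract}

\noindent{\bf Key words:} Diffuse interface model, power-law fluids,
Cahn--Hilliard equation, Br\'ezis--Strauss decomposition, monotone operators

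\noindent{\bf AMS-Classification:} Primary: 35Q35; Secondary: 35D30, 76A05,
76D45

\section{Introduction}

Two incompressible fluids of equal density, which mix in a thin layer and whose
viscosity depends on the shear rate, are described by the system
\begin{align}
 \partial_t\ve+\ve\cdot\nabla\ve-\Div\Se(c,\De\ve)+\nabla p
   &=-\Div(\nabla c\otimes\nabla c),\label{eq:1}\\
 \Div\ve&=0,\\
 \partial_tc+\ve\cdot\nabla c&=m\Delta\mu,\\
 \mu&=\phi(c)-\Delta c\label{eq:4}
\end{align}
in $Q_T=\Omega\times(0,T)$, $\Omega\subset\R^d$. The unknowns are the velocity
$\ve$, the pressure $p$, the order parameter $c$, and the chemical potential
$\mu$. We write $\De\ve$ for the symmetric part of $\nabla\ve$, $\Se$ for the
viscous stress, $m$ for the mobility, and $\phi=\Phi'$ for the derivative of
the free energy density. As in \cite{ADT}, the density and the interface
parameter are normalized to one. With $\mathbf n$ the outer normal, the
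boundary and initial conditions are
\begin{alignat}{2}
 \ve=0,\quad \mathbf n\cdot\nabla c=\mathbf n\cdot\nabla\mu&=0
   &\qquad&\text{on }\partial\Omega\times(0,T),\\
 (\ve,c)|_{t=0}&=(\ve_0,c_0)&&\text{in }\Omega.\label{eq:6}
\end{alignat}

For a linear stress this is the model of Hohenberg and Halperin \cite{HH} and
of Gurtin, Polignone, and Vi\~nals \cite{GPV}; see Abels \cite{A} for its
analysis with singular $\Phi$. For a stress with growth exponent $q$, Kim,
Consiglieri, and Rodrigues \cite{KCR} obtained weak solutions by monotonicity
when $q\ge\frac{3d+2}{d+2}$. Below this value $\ve$ is no longer an admissible
test function, and the main problem is to identify the weak limit of the
approximate stresses. For one fluid this was solved by Wolf \cite{W} for
$q>\frac{2d+2}{d+2}$ with an $L^\infty$-truncation, and by Diening,
R\r{u}\v{z}i\v{c}ka, and Wolf \cite{DRW} for $q>\frac{2d}{d+2}$ with a
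parabolic Lipschitz truncation. Breit, Diening, and Schwarzacher \cite{BDS}
removed the pressure from the latter argument by making the truncation
solenoidal. Abels, Diening, and Terasawa \cite{ADT} then solved
\eqref{eq:1}--\eqref{eq:6} for $q>\frac{2d}{d+2}$. They combine \cite{BDS} with
the theory of the convective Cahn--Hilliard equation from \cite{A}, a
Leray--Schauder argument, and a description of the subgradient of the free
energy. Different densities were treated by Abels and Breit \cite{AB} for
$q>\frac{2d+2}{d+2}$. The later constructions of unsteady flows in the whole
range $q>\frac{2d}{d+2}$ that we know, such as \cite{ST,LSS}, also rest on a
Lipschitz truncation in space and time. This technique requires maximal
functions, a Whitney covering by suitably scaled cylinders, a parabolic
Poincar\'e inequality, and an estimate for the time derivative of the truncated
function.

Our purpose is to prove the theorem of \cite{ADT} without these tools. Let
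$\ue$ be the difference between an approximate velocity and its limit, and let
$\zeta$ be a cut-off function. We test the equation for $\ue$ with
\[
 \we=-\Div\big(\zeta(1-\Delta)^{-1}g\big),
\]
where $g(t)$ is the element of $\{|g|\le\lambda\}$ closest to
$\zeta\curl\ue(t)$ in $H^{-1}$. The field $\we$ is solenoidal, its gradient is
integrable to every power, and outside a small set it equals $\zeta^2\ue$ up to
terms of lower order. The contribution of the time derivative is nonnegative by
convexity.

The stationary decomposition behind this, Lemma~\ref{lem:proj}, is known, and
we include its short proof. It goes back to Br\'ezis and Strauss \cite{BS}.
Ouyang, Spector, and Stockdale \cite{OSS} used an obstacle problem of this kind
in place of the Calder\'on--Zygmund decomposition. The versions closest to ours
are those of Ba\~nuelos, Hormozi, and Volberg
\cite[Theorem~2.1, Section~3.1]{BHV}, who allow vector values, and of
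De~Filippis, Kuusi, and Mingione \cite[(1.39)--(1.41)]{DKM}. The idea of
truncating a vector potential is taken from \cite{BDS}, and the choice of
$\lambda$ by averaging over many levels is familiar from \cite{DMS,BDS}. What
appears to be new is the observation that this decomposition, applied to the
vorticity, is compatible with the time derivative and therefore replaces the
parabolic truncation. We work under the following hypotheses.

\begin{assumption}\label{ass}
Let $d\ge2$, $\frac{2d}{d+2}<q<\infty$, $m>0$, and let $\Omega\subset\R^d$ be a
bounded $C^2$-domain. The function $\Phi$ belongs to
$C([a,b])\cap C^2((a,b))$, and $\phi=\Phi'$ satisfies $\phi(a+)=-\infty$,
$\phi(b-)=+\infty$, and $\phi'\ge-\alpha$ for some $\alpha\ge0$. The stress
$\Se\colon[a,b]\times\R^{d\times d}_{\rm sym}\to\R^{d\times d}_{\rm sym}$ is
continuous, and there are $C,\kappa>0$ such that for all arguments
\begin{gather*}
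 |\Se(y,\Me)|\le C(|\Me|^{q-1}+1),\qquad
 \Se(y,\Me):\Me\ge\kappa|\Me|^q-C,\\
 (\Se(y,\Me_1)-\Se(y,\Me_2)):(\Me_1-\Me_2)\ge0 .
\end{gather*}
\end{assumption}

Following \cite{ADT}, a \emph{weak solution} of \eqref{eq:1}--\eqref{eq:6} is a
triple
\begin{gather*}
 \ve\in L^q(0,T;W^1_{q,0}(\Omega)^d)\cap L^\infty(0,T;L^2_\sigma(\Omega)),\\
 c\in L^\infty(0,T;H^1(\Omega))\cap L^2(0,T;H^2(\Omega)),\qquad
 \mu\in L^2(0,T;H^1(\Omega))
\end{gather*}
such that $a<c<b$ and \eqref{eq:4} hold almost everywhere,
$\phi(c)\in L^2(Q_T)$, $\mathbf n\cdot\nabla c|_{\partial\Omega}=0$, and
\begin{multline}\label{eq:weakv}
 \int_{Q_T}\big(-\ve\cdot\partial_t\vp
   +(\Se(c,\De\ve)-\ve\otimes\ve):\De\vp\big)\dxt\\
 =\int_{Q_T}\nabla c\otimes\nabla c:\De\vp\dxt+\int_\Omega\ve_0\cdot\vp(0)\dx,
\end{multline}
\begin{equation}\label{eq:weakc}
 \int_{Q_T}\big(-c\,\partial_t\psi+(\ve\cdot\nabla c)\psi
   +m\nabla\mu\cdot\nabla\psi\big)\dxt=\int_\Omega c_0\psi(0)\dx
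\end{equation}
for all solenoidal $\vp\in C_0^\infty(\Omega\times[0,T))^d$ and all
$\psi\in C_0^\infty(\overline\Omega\times[0,T))$.

\begin{thm}\label{thm:main}
Suppose that Assumption~\ref{ass} holds and $0<T<\infty$. Let
$\ve_0\in L^2_\sigma(\Omega)$, and let $c_0\in H^1(\Omega)$ take values in
$[a,b]$ and be neither the constant $a$ nor the constant $b$. Then
\eqref{eq:1}--\eqref{eq:6} has a weak solution.
\end{thm}

\begin{rem}
This contains \cite[Theorem~1.2]{ADT}, where in addition $d\le3$,
$\partial\Omega$ is of class $C^3$, and $\Se$ is strictly monotone in $\Me$ and
Lipschitz continuous in $c$. We have spelled out two conditions that are tacit
there. The first is the continuity of $\Se$ in $\Me$, which enters the proof of
\cite[Theorem~3.1]{ADT} as hemicontinuity of the viscous operator. The second
is the exclusion of $c_0\equiv a$ and $c_0\equiv b$, for which no weak solution
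exists. Indeed, \eqref{eq:weakc} with $\psi=\psi(t)$ shows that the mean of $c$
is conserved, and $\phi(c)$ is defined only if $a<c<b$.
\end{rem}

Section~\ref{sec:prelim} lists the standard facts that we use and proves the
substitute for the Lipschitz truncation, Theorem~\ref{thm:key}. In
Section~\ref{sec:approx} we solve a time-discrete system and pass to the limit
in its Cahn--Hilliard part. Section~\ref{sec:weak} identifies the stress.

\section{Preliminaries}\label{sec:prelim}

We write $W^k_p$ for the Sobolev spaces, $H^k=W^k_2$, and $H^1_{(0)}$ for the
functions in $H^1(\Omega)$ with mean zero. The closures of the solenoidal
fields of $C_0^\infty(\Omega)^d$ in $L^2$ and in $W^1_p$ are $L^2_\sigma$ and
$V_p$. We place $\overline\Omega$ in a large flat torus $\T$ and extend
elements of $V_p$ by zero. Our conventions are
$(\nabla\ue)_{ij}=\partial_ju_i$, $(\Div A)_i=\sum_j\partial_jA_{ij}$, and
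$\curl\ue=\nabla\ue-\nabla\ue^T$. Hence $\Div\curl\ue=\Delta\ue$ if
$\Div\ue=0$, and $\Div\Div A=0$ if $A$ is skew-symmetric.

The time step $h$ runs through a null sequence with $T/h\in\mathbb N$, and
constants $C$ do not depend on $h$. We set $z^-(t)=z(t-h)$ and
$\dth z=(z-z^-)/h$. A \emph{step function} is constant on each interval
$((k-1)h,kh]$. The following standard facts will be used.

\begin{enumerate}
\item[(F1)] (Korn, Rellich, Gagliardo--Nirenberg.) The norm of $V_q$ is
equivalent to $\|\De\ve\|_{L^q}$, the embedding $V_q\subset L^2_\sigma$ is
compact, and
\[
 \|\ve\|_{L^r}^r\le C\|\nabla\ve\|_{L^q}^q\|\ve\|_{L^2}^{2q/d}
 \quad\text{on }V_q,\qquad r:=q\tfrac{d+2}{d}>\max(q,2).
\]
\item[(F2)] (Linear elliptic regularity, \cite[Chapter~9]{GT},
\cite[Chapter~2]{G}.) The operator $R=(1-\Delta)^{-1}$ is bounded from
$W^k_p(\T)$ to $W^{k+2}_p(\T)$ for $k=-1,0$ and $1<p<\infty$. A weak solution
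$c\in H^1(\Omega)$ of the homogeneous Neumann problem for
$-\Delta c=f\in L^2(\Omega)$ satisfies
$\|c\|_{H^2}\le C(\|f\|_{L^2}+\|c\|_{L^2})$, and $\mathbf n\cdot\nabla c=0$ in
the sense of traces.
\item[(F3)] (\cite[Proposition~27.6, Theorem~27.A]{Z}.) Let $X$ be a separable
reflexive Banach space. Let $A\colon X\to X'$ be the sum of a bounded,
continuous, monotone operator and an operator that takes weakly convergent
sequences to strongly convergent ones. If
$\langle Az,z\rangle/\|z\|\to\infty$ as $\|z\|\to\infty$, then $A$ is onto.
\item[(F4)] (Discrete Aubin--Lions lemma, \cite[Theorem~1]{DJ}.) Let
$X\subset Z\subset Y$ be continuously embedded Banach spaces, the first
embedding being compact, and let $1\le p<\infty$. If step functions $z_h$ are
bounded in $L^p(0,T;X)$ and $\dth z_h$ is bounded in $L^1(h,T;Y)$, then $(z_h)$
is relatively compact in $L^p(0,T;Z)$.
\end{enumerate}
Moreover, if step functions with $z_h=z_0$ for $t\le0$ converge to $z$ in
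$L^1(0,T;Y)$, and $\dth z_h\rightharpoonup F$ in $L^p(0,T;Y)$ for some $p>1$,
then
\begin{equation}\label{eq:ftc}
 z(t)=z_0+\int_0^tF\,d\tau\qquad\text{for almost every }t.
\end{equation}
This follows by letting $h\to0$ in
$z_h(t)=z_0+\int_0^{h\lceil t/h\rceil}\dth z_h\,d\tau$.

Let $\mathcal H$ be the Hilbert space of skew-symmetric matrix fields with
entries in $H^{-1}(\T)$, with inner product
$(f,g)_{\mathcal H}=\langle f,Rg\rangle$. It contains the skew-symmetric
$L^q$-fields, since $H^1(\T)\subset L^{q'}(\T)$. For $\lambda>0$ the set
\[
 \mathcal C_\lambda=\{g\in\mathcal H\cap L^\infty:\ |g|\le\lambda\text{ a.e.}\},
 \qquad |g|^2=g:g,
\]
is convex and weakly compact in $L^2$, hence closed in $\mathcal H$. We denote
by $\Pi_\lambda\colon\mathcal H\to\mathcal C_\lambda$ the nearest point
projection. It is $1$-Lipschitz and fixes $0$.

\begin{lem}\label{lem:proj}
Let $\omega\in\mathcal H\cap L^q$, $g=\Pi_\lambda\omega$,
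$\Lambda=R(\omega-g)\in W^2_q(\T)$, and $E=\{\Lambda\ne0\}$. Then
$\nabla\Lambda=0$, $\nabla^2\Lambda=0$, and $g=\omega$ almost everywhere
outside $E$, and
\begin{equation}\label{eq:measure}
 \lambda|E|\le\int_\T(2|\omega|-\lambda)_+\dx .
\end{equation}
\end{lem}

\begin{proof}
The gradient of a Sobolev function vanishes almost everywhere on its zero set
\cite[Lemma~7.7]{GT}. We apply this to the entries of $\Lambda$ and then to
those of $\nabla\Lambda$. The first assertion follows, because
\begin{equation}\label{eq:BS}
 \Lambda-\Delta\Lambda+g=\omega .
\end{equation}
The projection satisfies
$\int_\T\Lambda:(f-g)\dx=(\omega-g,f-g)_{\mathcal H}\le0$ for all
$f\in\mathcal C_\lambda$. This forces $g=\lambda\Lambda/|\Lambda|$ almost
everywhere in $E$. Test \eqref{eq:BS} with $N_\delta(\Lambda)\in H^1(\T)$,
where $N_\delta(\xi)=\xi/\sqrt{|\xi|^2+\delta}$. The first two terms give
nonnegative contributions, since $N_\delta$ is monotone and $N_\delta(0)=0$.
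Letting $\delta\to0$ we find $\lambda|E|\le\int_E|\omega|\dx$. Therefore
$\lambda|E|\le\int_E(2|\omega|-\lambda)\dx$, which implies \eqref{eq:measure}.
\end{proof}

The next theorem gives, outside small sets, the inequality that one would get
by testing an equation with its own solution.

\begin{thm}\label{thm:key}
Let $q<s<\infty$. Let $\ue_h\in L^q(0,T;V_q)\cap L^2(Q_T)^d$, extended by zero
to $t\le0$, satisfy
\begin{equation}\label{eq:u}
 \int_\Omega\big(\dth\ue_h\cdot\we+(\Ge_h+\He_h):\nabla\we\big)\dx
 =\int_\Omega\fe_h\cdot\we\dx\qquad\text{for all }\we\in V_s
\end{equation}
at almost every $t\in(0,T)$. Suppose that $\nabla\ue_h$, $\Ge_h$, $\fe_h$ are
bounded in $L^q(Q_T)$, $L^{q'}(Q_T)$, $L^2(Q_T)$, respectively, and that
\[
 \ue_h\to0\quad\text{in }L^q(Q_T)\cap L^2(Q_T),\qquad
 \He_h\to0\quad\text{in }L^{s'}(Q_T).
\]
Then for every $\zeta\in C_0^\infty(\Omega)$ there are measurable sets $\Oc_h$
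with $|\Oc_h|\to0$ and
\[
 \limsup_{h\to0}\int_{Q_T\setminus\Oc_h}\zeta^2\,\Ge_h:\nabla\ue_h\dxt\le0 .
\]
\end{thm}

\begin{proof}
\emph{Step 1: From vorticity to velocity.} For $g\in\mathcal H$ let
$\B g=-\Div(\zeta Rg)$. This field is solenoidal and has compact support in
$\Omega$. By (F2),
\begin{equation}\label{eq:B1}
 \|\B g\|_{L^2}\le C\|g\|_{\mathcal H},\qquad
 \|\B g\|_{W^1_s}\le C\|g\|_{L^s},
\end{equation}
and mollification shows that $\B g\in V_s$ if $g\in L^s$. Let $\ue\in V_q$ and
$\omega=\zeta\curl\ue$, so that $\|\omega\|_{\mathcal H}\le C\|\ue\|_{L^2}$.
Since $Rg$ is skew-symmetric,
\begin{equation}\label{eq:B2}
 \int_\Omega\ue\cdot\B g\dx=\int_\Omega\zeta\nabla\ue:Rg\dx
 =\tfrac12(\omega,g)_{\mathcal H}.
\end{equation}
The product rule gives $-\Div\omega=(1-\Delta)(\zeta\ue)+L\ue$ with
$L\ue=2(\De\ue)\nabla\zeta+(\Delta\zeta-\zeta)\ue$. Hence
\[
 \B\omega=\zeta^2\ue+\zeta RL\ue-(R\omega)\nabla\zeta .
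\]
The norms of $L\ue$ and $\omega$ in $W^{-1}_q(\T)$ are at most
$C\|\ue\|_{L^q}$, so (F2) yields
\begin{equation}\label{eq:B3}
 \|\nabla\B\omega-\zeta^2\nabla\ue\|_{L^q}\le C\|\ue\|_{L^q}.
\end{equation}

\emph{Step 2: The test function.} In the rest of the proof $\|\cdot\|_p$ is the
norm of $L^p(\T\times(0,T))$, and functions on $Q_T$ are extended by zero. Put
$\omega_h=\zeta\curl\ue_h$ and
$\gamma_h(\lambda)=\lambda^{q-1}\|(2|\omega_h|-\lambda)_+\|_1$. By Fubini's
theorem,
\[
 \int_0^\infty\gamma_h(\lambda)\,\frac{d\lambda}{\lambda}
 =\frac{2^q}{q(q-1)}\|\omega_h\|_q^q\le C .
\]
Choose $1<n_h\to\infty$ so slowly that $n_h^2\|\He_h\|_{s'}\to0$. There is
$\lambda_h\in[n_h,n_h^2]$ with $\gamma_h(\lambda_h)\le C/\log n_h$. We define
\[
 g_h(t)=\Pi_{\lambda_h}\omega_h(t),\qquad \we_h=\B g_h,\qquad
 \Oc_h=\{R(\omega_h-g_h)\ne0\}\subset\T\times(0,T).
\]
The function $g_h$ is measurable with values in $\mathcal H$ and bounded in
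$L^\infty$. By Pettis' theorem it is measurable with values in every $L^p$,
$1<p<\infty$, so $\we_h$ and $\Oc_h$ are measurable. Integrating
\eqref{eq:measure} in time, we obtain
\begin{equation}\label{eq:small}
 \lambda_h^q|\Oc_h|\le\gamma_h(\lambda_h)\to0,\qquad\text{and also}\qquad
 \lambda_h\|\He_h\|_{s'}\to0 .
\end{equation}
In particular $|\Oc_h|\to0$. Since $|g_h|\le\lambda_h$, and $g_h=\omega_h$
outside $\Oc_h$, we have
$\|g_h\|_s^s\le\lambda_h^{s-q}(\|\omega_h\|_q^q+\lambda_h^q|\Oc_h|)
\le C\lambda_h^{s-q}$. Furthermore
$\|g_h(t)\|_{\mathcal H}\le\|\omega_h(t)\|_{\mathcal H}$. Thus \eqref{eq:B1}
gives
\begin{equation}\label{eq:w}
 \|\nabla\we_h\|_s\le C\lambda_h^{1-q/s},\qquad
 \|\we_h\|_2\le C\|\ue_h\|_2\to0 .
\end{equation}
On $\Oc_h$ we use H\"older's inequality:
\[
 \|\chi_{\Oc_h}\nabla\we_h\|_q\le|\Oc_h|^{\frac1q-\frac1s}\|\nabla\we_h\|_s
 \le C\big(\lambda_h^q|\Oc_h|\big)^{\frac1q-\frac1s}\to0 .
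\]
Outside $\Oc_h$ the gradient of
$\B\omega_h-\we_h=-\Div(\zeta R(\omega_h-g_h))$ vanishes almost everywhere by
Lemma~\ref{lem:proj}. In view of \eqref{eq:B3} we conclude that
\begin{equation}\label{eq:close}
 \|\nabla\we_h-\chi_{Q_T\setminus\Oc_h}\,\zeta^2\nabla\ue_h\|_q\to0 .
\end{equation}

\emph{Step 3: The time derivative.} For $\omega\in\mathcal H$ let
\[
 J(\omega)=\max_{g\in\mathcal C_{\lambda_h}}
 \big((\omega,g)_{\mathcal H}-\tfrac12\|g\|_{\mathcal H}^2\big).
\]
Then $J\ge0$ and $J(0)=0$. Completing the square shows that the maximum is
attained at $g=\Pi_{\lambda_h}\omega$. So $g_h$ is optimal for $J(\omega_h)$
and admissible for $J(\omega_h^-)$, whence
$J(\omega_h)-J(\omega_h^-)\le(\omega_h-\omega_h^-,g_h)_{\mathcal H}$. By
\eqref{eq:B2}, and because $\omega_h=0$ for $t\le0$,
\[
 \int_{Q_T}\dth\ue_h\cdot\we_h\dxt
 \ge\frac1{2h}\int_0^T\big(J(\omega_h)-J(\omega_h^-)\big)\,dt
 =\frac1{2h}\int_{T-h}^TJ(\omega_h)\,dt\ge0 .
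\]
We now take $\we=\we_h(t)$ in \eqref{eq:u} and integrate in time. This gives
\[
 \int_{Q_T}\Ge_h:\nabla\we_h\dxt
 \le\|\He_h\|_{s'}\|\nabla\we_h\|_s+\|\fe_h\|_2\|\we_h\|_2 .
\]
The right-hand side tends to zero by \eqref{eq:small} and \eqref{eq:w}. As
$\Ge_h$ is bounded in $L^{q'}$, the assertion follows from \eqref{eq:close}.
\end{proof}

\section{Approximate System}\label{sec:approx}

The devices in this section are standard. We use an implicit time
discretization, as Abels, Depner, and Garcke \cite{ADG} do for Newtonian
fluids, with a convex splitting of the free energy \cite{ES} and a cut-off in
the convective term as in \cite{W,ADT}. The mean of $\mu$ is estimated as in
\cite{KNP}.

Under the hypotheses of Theorem~\ref{thm:main} the mean of $c_0$ lies in
$(a,b)$. After a translation of the variable $c$ we may assume that
$c_0\in H^1_{(0)}$ and $a<0<b$. Fix $a<a'<0<b'<b$ such that $\phi<0$ on
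$(a,a']$ and $\phi>0$ on $[b',b)$, and let $h<\min(a'-a,b-b')$. Let $\tau_h$ be
the projection of $\R$ onto $[a+h,b-h]$, let $\phi_h=\phi\circ\tau_h$, and let
$\Phi_h$ be the primitive of $\phi_h$ with $\Phi_h(0)=\Phi(0)$. Then $\phi_h$
is bounded and Lipschitz continuous, $\phi_h'\ge-\alpha$, and
\begin{alignat}{3}
 \Phi_h(y)&\ge\min\Phi,&\qquad|\phi_h(y)|&\le C\,y\phi_h(y)+C'
   &\qquad&\text{for }y\in\R,\label{eq:phi1}\\
 \Phi_h(y)&\le\Phi(y)+\alpha h^2,&|\phi_h(y)|&\le|\phi(y)|+\alpha h
   &&\text{for }y\in(a,b),\label{eq:phi2}
\end{alignat}
with $C,C'$ independent of $h$. Here \eqref{eq:phi1} holds because
$\phi_h=\phi$ on $[a',b']$ and $\phi_h(y)$ has the sign of $y$ elsewhere. The
bounds \eqref{eq:phi2} follow from these signs and $\phi'\ge-\alpha$, and the
first of them extends to $[a,b]$ by continuity.

We replace $\ve\otimes\ve$ by the bounded continuous function
$\Ke_h(\ve)=\ve\otimes\ve/(1+h|\ve|^2)$. By (F1) and dominated convergence,
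$\Ke_h$ takes weakly convergent sequences in $V_q$ to strongly convergent ones
in $L^{q'}(\Omega)$. Moreover
\begin{equation}\label{eq:K}
 \int_\Omega\Ke_h(\ve):\nabla\ve\dx=0\qquad\text{for }\ve\in V_q .
\end{equation}
Indeed, for smooth $\ve$ the integrand is
$\frac1{2h}\ve\cdot\nabla\log(1+h|\ve|^2)$, and the general case follows by
density.

Set $(\ve_h,c_h)=(\ve_0,c_0)$ for $t\le0$. On $(0,T]$ we look for step
functions $(\ve_h,c_h,\mu_h)$ with values in
$V_q\times H^1_{(0)}\times H^1(\Omega)$ such that, with
$\hat c_h=\tau_h(c_h^-)$ and $\Se_h=\Se(\hat c_h,\De\ve_h)$,
\begin{align}
 \int_\Omega\big(\dth\ve_h\cdot\we+(\Se_h-\Ke_h(\ve_h)):\nabla\we
   +\hat c_h\nabla\mu_h\cdot\we\big)\dx&=0,\label{eq:a1}\\
 \int_\Omega\big(\dth c_h\,\psi
   +(m\nabla\mu_h-\hat c_h\ve_h)\cdot\nabla\psi\big)\dx&=0,\label{eq:a2}\\
 \int_\Omega\big(\nabla c_h\cdot\nabla\eta
   +(\phi_h(c_h)+\alpha(c_h-c_h^-)-\mu_h)\eta\big)\dx&=0\label{eq:a3}
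\end{align}
for all $\we\in V_q$ and $\psi,\eta\in H^1(\Omega)$.

\begin{thm}\label{thm:approx}
The system \eqref{eq:a1}--\eqref{eq:a3} has a solution, and
\begin{multline}\label{eq:bounds}
 \|\ve_h\|_{L^\infty(0,T;L^2)}+\|\ve_h\|_{L^q(0,T;V_q)}
 +\|c_h\|_{L^\infty(0,T;H^1)}\\
 +\|\mu_h\|_{L^2(0,T;H^1)}+\|\phi_h(c_h)\|_{L^2(Q_T)}\le C .
\end{multline}
\end{thm}

\begin{proof}
Consider one time step and omit the index $h$ on the unknowns. Thus
$\ve^-\in L^2_\sigma$, $c^-\in H^1_{(0)}$, and $\hat c$ are given. On
$X=V_q\times H^1_{(0)}\times H^1_{(0)}$ define $A\colon X\to X'$ by
\begin{align*}
 \langle A(\ve,\nu,c),(\we,\psi,\eta)\rangle
 ={}&\int_\Omega\big(\ve\cdot\we+h\,\Se(\hat c,\De\ve):\De\we
   +hm\nabla\nu\cdot\nabla\psi\big)\dx\\
 &+\int_\Omega\big(\nabla c\cdot\nabla\eta+(\phi_h(c)+\alpha c)\eta\big)\dx\\
 &+\int_\Omega\big(h\hat c\,(\nabla\nu\cdot\we-\nabla\psi\cdot\ve)
   +c\psi-\nu\eta\big)\dx\\
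 &-h\int_\Omega\Ke_h(\ve):\nabla\we\dx .
\end{align*}
The third line is a bounded skew-symmetric bilinear form, so the first three
lines define a bounded, continuous, monotone operator. By \eqref{eq:K}, for
$z=(\ve,\nu,c)$,
\[
 \langle Az,z\rangle\ge h\kappa\|\De\ve\|_{L^q}^q+hm\|\nabla\nu\|_{L^2}^2
 +\|\nabla c\|_{L^2}^2-\|\phi_h\|_{\infty}\|c\|_{L^1}-C .
\]
Hence (F3) applies, and there is $z\in X$ such that $Az$ is the functional
$(\we,\psi,\eta)\mapsto\int_\Omega(\ve^-\cdot\we+c^-\psi+\alpha c^-\eta)\dx$.
Let $\bar\mu$ be the mean of $\phi_h(c)$ and $\mu=\nu+\bar\mu$. Then
\eqref{eq:a1}--\eqref{eq:a3} hold for $\psi,\eta$ with mean zero and also for
constant $\psi,\eta$. This proves existence.

Let
$\mathcal E_h(\ve,c)=\int_\Omega(\frac12|\ve|^2+\frac12|\nabla c|^2+\Phi_h(c))\dx$.
We add the three equations with $(\we,\psi,\eta)=(h\ve,h\mu,c-c^-)$. The
coupling terms cancel, and $\phi_h'\ge-\alpha$ implies
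$(\phi_h(c)+\alpha(c-c^-))(c-c^-)\ge\Phi_h(c)-\Phi_h(c^-)$. Therefore
\[
 \mathcal E_h(\ve,c)
 +h\int_\Omega\big(\Se(\hat c,\De\ve):\De\ve+m|\nabla\mu|^2\big)\dx
 \le\mathcal E_h(\ve^-,c^-).
\]
We sum over the time steps and use the bounds for $\Phi_h$ in \eqref{eq:phi1}
and \eqref{eq:phi2}. This controls the first three terms of \eqref{eq:bounds}
and $\|\nabla\mu_h\|_{L^2(Q_T)}$.

Next take $\eta=c$ in \eqref{eq:a3}. Since $c$ has mean zero, Poincar\'e's
inequality gives $\int_\Omega c\,\phi_h(c)\dx\le C(1+\|\nabla\mu\|_{L^2})$. By
\eqref{eq:phi1} a bound of the same form holds for $|\bar\mu|$, and hence for
$\|\mu\|_{H^1}$. Finally, $\eta=\phi_h(c)$ yields
\[
 \|\phi_h(c)\|_{L^2}^2\le\alpha\|\nabla c\|_{L^2}^2
 +\|\mu-\alpha(c-c^-)\|_{L^2}\|\phi_h(c)\|_{L^2},
\]
so that $\|\phi_h(c)\|_{L^2}\le C(1+\|\nabla\mu\|_{L^2})$. Squaring and
integrating in time completes the proof of \eqref{eq:bounds}.
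\end{proof}

From now on we fix $s<\infty$ so large that $s'<\min(q',r/2,2)$, with $r$ from
(F1).

\begin{lem}\label{lem:limit}
There are a subsequence and a triple $(\ve,c,\mu)$ such that
\begin{alignat*}{2}
 \ve_h&\rightharpoonup\ve\ \text{ in }L^q(0,T;V_q),\qquad&
 \ve_h&\to\ve\ \text{ a.e.\ and in }L^p(Q_T),\ 1\le p<r,\\
 \mu_h&\rightharpoonup\mu\ \text{ in }L^2(0,T;H^1),&
 \hat c_h&\to c\ \text{ a.e.\ in }Q_T .
\end{alignat*}
The triple has all properties of a weak solution, except possibly
\eqref{eq:weakv}. For every $\vp$ as in \eqref{eq:weakv},
\begin{equation}\label{eq:cap}
 -\int_{Q_T}c\,\nabla\mu\cdot\vp\dxt
 =\int_{Q_T}\nabla c\otimes\nabla c:\De\vp\dxt .
\end{equation}
\end{lem}

\begin{proof}
We pass to a subsequence along which $\ve_h,c_h,\mu_h$ converge weakly or
weakly-$*$ in the spaces of \eqref{eq:bounds}. By (F1), $\ve_h$ is bounded in
$L^r(Q_T)$. Since $|\Ke_h(\ve_h)|\le|\ve_h|^2$ and $a\le\hat c_h\le b$,
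equations \eqref{eq:a1} and \eqref{eq:a2} bound $\dth\ve_h$ in
$L^{s'}(0,T;V_s')$ and $\dth c_h$ in $L^2(0,T;H^1(\Omega)')$. By (F4),
$\ve_h\to\ve$ in $L^q(0,T;L^2_\sigma)$, hence in $L^p(Q_T)$ for $p<r$, and
$c_h\to c$ in $L^2(Q_T)$. In addition,
\[
 \|c_h-c_h^-\|_{L^2(Q_T)}^2
 \le h\|\dth c_h\|_{L^2(0,T;(H^1)')}\|c_h-c_h^-\|_{L^2(0,T;H^1)}\le Ch .
\]
So we may assume that $\ve_h\to\ve$ and $c_h,c_h^-\to c$ almost everywhere.

At a point where $c_h\to c\notin(a,b)$ we have $|\phi_h(c_h)|\to\infty$. By
\eqref{eq:bounds} and Fatou's lemma such points form a null set. Thus $a<c<b$,
$\hat c_h\to c$, and $\phi_h(c_h)\to\phi(c)$ almost everywhere. Being bounded
in $L^2(Q_T)$, the last sequence also converges weakly there. The limit of
\eqref{eq:a3} says that, for almost every $t$, $c$ is a weak solution of the
homogeneous Neumann problem for $-\Delta c=\mu-\phi(c)$. Now (F2) gives
$c\in L^2(0,T;H^2(\Omega))$, the boundary condition for $c$, and \eqref{eq:4}.

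Since $\hat c_h\ve_h\to c\ve$ in $L^2(Q_T)$, we can apply \eqref{eq:ftc} to
\eqref{eq:a2}. An integration by parts in time gives \eqref{eq:weakc}, because
$\int_\Omega\ve\cdot\nabla(c\psi)\dx=0$.

For \eqref{eq:cap} we integrate by parts at a fixed time:
\[
 -\int_\Omega c\,\nabla\mu\cdot\vp\dx
 =\int_\Omega(\phi(c)-\Delta c)\nabla c\cdot\vp\dx .
\]
By \eqref{eq:phi2} and dominated convergence, the term with $\phi(c)$ is the
limit of $\int_\Omega\nabla(\Phi_h(c))\cdot\vp\dx=0$. In the other term we use
$\Delta c\,\nabla c=\Div(\nabla c\otimes\nabla c)-\frac12\nabla|\nabla c|^2$.
\end{proof}

\section{Weak Solution}\label{sec:weak}

To prove Theorem~\ref{thm:main} it remains to verify \eqref{eq:weakv} for the
triple of Lemma~\ref{lem:limit}. The growth condition allows us to assume that
$\Se_h\rightharpoonup\widetilde\Se$ in $L^{q'}(Q_T)$. By Lemma~\ref{lem:limit}
and Vitali's theorem,
\[
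 \Ke_h(\ve_h)\to\ve\otimes\ve\quad\text{in }L^{s'}(Q_T),\qquad
 \hat c_h\nabla\mu_h\rightharpoonup c\,\nabla\mu\quad\text{in }L^2(Q_T).
\]
Hence \eqref{eq:a1} and \eqref{eq:ftc} give, for almost every $t$ and all
$\we\in V_s$,
\begin{equation}\label{eq:limit}
 \int_\Omega(\ve(t)-\ve_0)\cdot\we\dx
 +\int_0^t\!\!\int_\Omega\big((\widetilde\Se-\ve\otimes\ve):\nabla\we
   +c\,\nabla\mu\cdot\we\big)\dx\,d\tau=0 .
\end{equation}
Take $\we=-\partial_t\vp(t)$, integrate over $t$, and use \eqref{eq:cap}. The
result is \eqref{eq:weakv} with $\widetilde\Se$ in place of $\Se(c,\De\ve)$. We
show that these two tensors agree.

Set $\ve=\ve_0$ for $t\le0$, and let
$[F]_h(t)=\frac1h\int_{(t-h)_+}^tF\,d\tau$. Recall that $[F]_h\to F$ in
$L^p(Q_T)$ if $F\in L^p(Q_T)$ and $1\le p<\infty$. We subtract the difference
quotient of \eqref{eq:limit} from \eqref{eq:a1}. Then $\ue_h=\ve_h-\ve$
vanishes for $t\le0$ and satisfies \eqref{eq:u} with
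\begin{gather*}
 \Ge_h=\Se_h-\widetilde\Se,\qquad
 \He_h=\widetilde\Se-\Ke_h(\ve_h)-[\widetilde\Se-\ve\otimes\ve]_h,\\
 \fe_h=[c\,\nabla\mu]_h-\hat c_h\nabla\mu_h .
\end{gather*}
Here $\Ge_h\rightharpoonup0$ in $L^{q'}(Q_T)$, $\He_h\to0$ in $L^{s'}(Q_T)$,
and $\fe_h$ is bounded in $L^2(Q_T)$. By Lemma~\ref{lem:limit}, $\nabla\ue_h$
is bounded in $L^q(Q_T)$ and $\ue_h\to0$ in $L^q(Q_T)\cap L^2(Q_T)$. Given
$\zeta\in C_0^\infty(\Omega)$, let $\Oc_h$ be the sets from
Theorem~\ref{thm:key}.

We finish with Minty's argument, in a localized form as in \cite{W}. Let
$\Me\in L^q(Q_T;\R^{d\times d}_{\rm sym})$. By monotonicity and the symmetry of
$\Ge_h$,
\begin{align*}
 0&\le(\Se_h-\Se(\hat c_h,\Me)):(\De\ve_h-\Me)\\
  &=\Ge_h:\nabla\ue_h+\Ge_h:(\De\ve-\Me)
   +(\widetilde\Se-\Se(\hat c_h,\Me)):(\De\ve_h-\Me).
\end{align*}
We integrate this against the weights $\zeta^2\chi_{Q_T\setminus\Oc_h}$, which
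are uniformly bounded and tend to $\zeta^2$ in measure. By
Theorem~\ref{thm:key} the first integral has a nonpositive upper limit. The
second tends to zero, since $\Ge_h\rightharpoonup0$ in $L^{q'}$ and the
weighted factor $\De\ve-\Me$ converges strongly in $L^q$. In the third, the
weighted factor $\widetilde\Se-\Se(\hat c_h,\Me)$ converges strongly in
$L^{q'}$ by dominated convergence, while $\De\ve_h\rightharpoonup\De\ve$ in
$L^q$. Consequently
\[
 \int_{Q_T}\zeta^2(\widetilde\Se-\Se(c,\Me)):(\De\ve-\Me)\dxt\ge0 .
\]
Choose $\Me=\De\ve\pm\delta\mathbf N$ with
$\mathbf N\in L^\infty(Q_T;\R^{d\times d}_{\rm sym})$, divide by $\delta>0$,
and let $\delta\to0$. By the continuity and growth of $\Se$,
\[
 \int_{Q_T}\zeta^2(\widetilde\Se-\Se(c,\De\ve)):\mathbf N\dxt=0 .
\]
Since $\mathbf N$ and $\zeta$ are arbitrary, $\widetilde\Se=\Se(c,\De\ve)$
almost everywhere in $Q_T$. This proves \eqref{eq:weakv} and
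Theorem~\ref{thm:main}.\qed

\end{document}
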